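# Yang-Baxter σ-models and dS/AdS T-duality without the momentum constraint

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the Poisson-Lie T-duality between σ-models on $D/M$ and $D/M'$ holds on open subsets of the full phase spaces of closed strings. For an arbitrary double $D$, it does precisely when open sets of elements of $M$ and $M'$ are conjugate in $D$. For semisimple $D$, this means that $M$ and $M'$ have conjugate Cartan subalgebras. As a result, an open dense part of the phase space of Euclidean $AdS_3$ embeds canonically into that of $dS_3$. We extend this to all simple groups and find all Poisson-Lie duals of the Yang-Baxter σ-model that survive at generic momentum.

## 1 Introduction

Klimčík [1] introduced the Yang-Baxter σ-models, which are left invariant and right Poisson-Lie symmetric. He dualized the model on a compact group $K$, and showed that the $SL(2,\mathbf C)/SU(2)$ WZW model, with target Euclidean $AdS_3$, is dual to a model on de Sitter space. Like all Poisson-Lie dualities [2, 3], these relate only strings with trivial non-Abelian momentum. In the Abelian case, this constraint leaves only the oscillators.

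There are several ways to relax the constraint. The fundamental group of the double admits a discrete set of momenta [4]. Klimčík and Parkhomenko [5] allow arbitrary momentum on the target $K^{\mathbf C}/K$, but the dual strings on $K$ then fail to close. Cabrera, Montani and Zuccalli [6] dualize along a coadjoint orbit of fixed non-trivial monodromy. The recent theory of Euclidean $\mathcal E$-models [7] works with periodic loops in the double, and so retains the constraint. To our knowledge, no non-Abelian duality has been established between open sets of ordinary closed strings on both sides.

Here we decide when such a duality exists, for every double. The answer has three consequences for the models of [1].

- The dS/AdS duality extends to an open dense part of the $AdS_3$ phase space. The same holds for $K^{\mathbf C}/K$ and $K^{\mathbf C}/G$, where $G$ is any real form of equal rank.
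- Neither of the two duals of the compact Yang-Baxter model given in [1] survives at generic momentum.
- Exactly $2^r-1$ other Lagrangian subgroups of $K^{\mathbf C}$, up to conjugation, give duals that do survive. Here $r$ is the rank of $K$.

All statements are classical. The negative ones refer to dualities which preserve the current of the double, as the standard one does.

In section 2, we describe the unconstrained phase space. In section 3, we prove the general criterion and work out its global form for $D=K^{\mathbf C}$. Section 4 treats the dS/AdS pair, the Yang-Baxter model and some other doubles.

## 2 Closed strings on $D/M$

**1.** Let $D$ be a connected Lie group of dimension $2n$. Its Lie algebra $\mathfrak d$ carries a non-degenerate invariant symmetric form $(.,.)$. A *Lagrangian subgroup* is a closed connected subgroup $M$ with $\mathfrak m^\perp=\mathfrak m$. Let $\mathcal E$ be a selfadjoint operator on $\mathfrak d$, with $\mathcal E^2=1$ for a Lorentzian worldsheet or $\mathcal E^2=-1$ for a Euclidean one.

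The σ-model on $D/M$ has the first order action (cf. Eq. (35) of [1])

$$S=S_W(f)+\int d\tau d\sigma\Big[(\Lambda,f^{-1}\partial_\tau f)-\tfrac12(j,\mathcal Ej)\Big],\qquad j=\partial_\sigma ff^{-1}+{\rm Ad}_f\Lambda. \tag{1}$$

Here $f\in D$ and $\Lambda\in\mathfrak m$ are $2\pi$-periodic in $\sigma$, and are taken modulo the right action of $M$-valued loops. The chiral WZW action $S_W$ has the variation $-\int(f^{-1}\delta f,\partial_\sigma(f^{-1}\partial_\tau f))$. Eliminating the momentum $\Lambda$ gives the usual second order action, provided that $(.,\mathcal E.)$ is non-degenerate on ${\rm Ad}_f\mathfrak m$. We put no constraint on $\Lambda$.

**2.** Solve $\partial_\sigma xx^{-1}=\Lambda$ on the real line, with $x(\sigma)\in M$, and set $l=fx$. This identifies the phase space with [3]

$$P_M=\{\,l:\mathbf R\to D\ \mid\ l(\sigma+2\pi)=l(\sigma)m\ \text{ for some }m\in M\,\}/M, \tag{2}$$

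and gives $j=\partial_\sigma ll^{-1}$. The conjugacy class of the monodromy $m$ is the non-Abelian momentum. The standard duality sets $m=e$ and divides by $D$, after which $M$ drops out.

A variation is described by $u=l^{-1}\delta l$ and $\mu=\delta m\,m^{-1}\in\mathfrak m$, which satisfy

$$u(2\pi)={\rm Ad}_m^{-1}\big(u(0)+\mu\big). \tag{3}$$

With $a=f^{-1}\delta f$, the symplectic form read off from (1) is

$$\Omega_M(1,2)=\int d\sigma\,\big[(a_1,\partial_\sigma a_2)+(a_1,\delta_2\Lambda)-(a_2,\delta_1\Lambda)+(\Lambda,[a_1,a_2])\big].$$

It can be rewritten as

$$\Omega_M(1,2)=\int_0^{2\pi}(u_1,\partial_\sigma u_2)\,d\sigma-(\mu_1,u_2(0)). \tag{4}$$

To check this, note that (4) is antisymmetric by (3) and the isotropy of $\mathfrak m$. Split $u={\rm Ad}_x^{-1}a+x^{-1}\delta x$. The first part has $\mu=0$. The second lies in $\mathfrak m$ and has the derivative ${\rm Ad}_x^{-1}\delta\Lambda$. Two first parts give $\int(a_1,\partial_\sigma a_2-[\Lambda,a_2])$, a first and a second give $\int(a_1,\delta_2\Lambda)$, and two second parts give zero.

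The Hamiltonian is $\frac12\int(j,\mathcal Ej)$, and the field equations are

$$\partial_\tau ll^{-1}=\mathcal E\,\partial_\sigma ll^{-1},\qquad \partial_\tau m=0. \tag{5}$$

It is useful to isolate the finite-dimensional part of $P_M$. Let $Q_M=(D\times M)/M$, where $(g,m)\sim(gx,x^{-1}mx)$, and put $\phi[g,m]=gmg^{-1}$. A string is determined by $j$ and $q=[l(0),m]$, so that

$$P_M=\{(j,q)\ \mid\ {\rm Hol}(j)=\phi(q)\}, \tag{6}$$

where ${\rm Hol}(j)=l(2\pi)l(0)^{-1}$ is the holonomy of $j$.

**3.** Let $M'$ be a second Lagrangian subgroup. A **closed-string duality** is a symplectic diffeomorphism $\Psi$ between non-empty open subsets of $P_M$ and $P_{M'}$ which preserves $j$.

Such a map preserves the Hamiltonian and the stress tensor for every $\mathcal E$, and sends solutions to solutions. Since $j$ fixes $l$ up to a constant factor on the right, it has the form

$$\Psi[l]=[ld],\qquad m'=d^{-1}md\in M', \tag{7}$$

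where $d\in D$ may depend on the string but not on $\sigma$.

We need two facts about maps of this form. First, let $l$ and $d$ vary in any family with $m\in M$ and $m'\in M'$. Put $b=\delta d\,d^{-1}$ and $\mu'=\delta m'm'^{-1}$. Then

$$(ld)^{-1}\delta(ld)={\rm Ad}_d^{-1}(u+b),\qquad {\rm Ad}_d\mu'=\mu+({\rm Ad}_m-1)b. \tag{8}$$

Insert this into (4) and use (3). The new terms containing $u_2(0)$ cancel, leaving

$$\Omega_{M'}(ld)-\Omega_M(l)=\beta,\qquad \beta(1,2)=(b_1,{\rm Ad}_m^{-1}\mu_2)-({\rm Ad}_d\mu_1',b_2). \tag{9}$$

The difference of the two forms thus depends only on $m$ and $d$.

Second, let $\mathfrak z(m)=\{\xi\in\mathfrak m\mid{\rm Ad}_m\xi=\xi\}$, and define $\mathfrak z'(m')\subset\mathfrak m'$ likewise. Every duality satisfies

$$\mathfrak z(m)={\rm Ad}_d\,\mathfrak z'(m'). \tag{10}$$

Indeed, take a loop $X$ in $\mathfrak d$. The function $\int(X,j)$ has the variation $\int({\rm Ad}_l^{-1}X,\partial_\sigma u)$. This vanishes for all $u$ exactly when ${\rm Ad}_l^{-1}X$ is a constant element of $\mathfrak z(m)$. Since $\Psi$ preserves these functions, it preserves their critical points, which gives (10).

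At $m=e$, relation (10) reads $\mathfrak m={\rm Ad}_d\mathfrak m'$. Hence, unless $M$ and $M'$ are conjugate, no duality is defined on the whole of $P_M$. An open dense domain is the most that one can have.

## 3 Poisson-Lie T-duality at generic momentum

### 3.1 Arbitrary doubles

Let $O\subset M$ be the interior of the set of elements of $M$ that are conjugate in $D$ to an element of $M'$. Define $O'\subset M'$ by exchanging the two groups. Our main statement is the following.

**Criterion.** *A closed-string duality between $D/M$ and $D/M'$ exists if and only if $O$ and $O'$ are both non-empty. In that case, the domains of the dualities cover an open dense subset of the strings with monodromy in $O$.*

Necessity follows from (7), because the monodromies of an open set of strings form an open set. For sufficiency, we must choose the conjugating element $d$ so that $\beta$ vanishes. The argument is in the spirit of Weinstein's local uniqueness of symplectic realizations [8].

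**1.** We first match the centralizers. Let $\nu$ be the minimum of $\dim\mathfrak z(m)$. By analyticity, it is attained on an open dense set $M_0\subset M$. Define $\nu'$ and $M_0'$ likewise, and put

$$Y=\{(m,d)\in M\times D\ \mid\ d^{-1}md\in M'\}.$$

This is a real analytic set, hence a countable union of submanifolds [9]. Its projection to $M$ contains $O$. By Sard's theorem, any non-empty open subset of $O\cap M_0$ contains a point $m_0$ near which the projection has a smooth section $m\mapsto(m,d(m))$. Let $y_0=(m_0,d(m_0))$.

Along this section, (8) gives $\mathfrak m\subset{\rm Ad}_d\mathfrak m'+({\rm Ad}_m-1)\mathfrak d$. The orthogonal complement of $({\rm Ad}_m-1)\mathfrak d$ is $\ker({\rm Ad}_m-1)$. Taking complements, we obtain

$${\rm Ad}_d\,\mathfrak z'(m')\subset\mathfrak z(m). \tag{11}$$

Hence $\nu'\le\nu$. The same argument for $O'$ gives $\nu\le\nu'$. So (11) is an equality at $y_0$, and the corresponding $m'$ lies in $M_0'$.

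**2.** Next we show that $Y$ is smooth near $y_0$. The differential of the map $(d,m')\mapsto dm'd^{-1}$ has the image $({\rm Ad}_d\mathfrak z'(m'))^\perp$, so its rank near our point is constant and equal to $2n-\nu$. Locally, the map is therefore a submersion onto a submanifold $Z\subset D$. Thanks to the section, $Z$ contains a neighbourhood of $m_0$ in $M$.

Now $Y$ is the preimage of $M$ under this submersion. It is thus a manifold of dimension $2n+\nu$, its tangent vectors are all the solutions $(\mu,\mu',b)$ of the second equation (8), and $Y\to M$ is a submersion. Consequently (11) holds at every point near $y_0$, and it is an equality by dimension. This equality gives

$${\rm Ad}_d\mathfrak m'\subset\mathfrak z(m)^\perp=\mathfrak m+({\rm Ad}_m-1)\mathfrak d,$$

so $Y\to M'$ is a submersion too.

**3.** By (9), $\beta$ is a closed two-form on $Y$. We compute its kernel at a point near $y_0$. After conjugating $M'$, we may assume $d=e$ at that point. With $R={\rm Ad}_m$,

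$$\mu'=\mu+(R-1)b,\qquad \beta(1,2)=(b_1,R^{-1}\mu_2)-(\mu_1',b_2).$$

The group $M\times M'$ acts on $Y$ by $(m,d)\mapsto(x^{-1}mx,x^{-1}dx')$, without changing either string. Its generators

$$(\mu,\mu',b)=\big((R-1)\xi,\ (R-1)\xi',\ \xi'-\xi\big),\qquad \xi\in\mathfrak m,\ \xi'\in\mathfrak m', \tag{12}$$

therefore lie in the kernel. They vanish exactly for $\xi=\xi'\in\mathfrak z(m)$, and so span a space of dimension $2n-\nu$.

Conversely, let $(\mu_1,\mu_1',b_1)$ lie in the kernel. Pair it with the vectors having $\mu_2=0$. This shows that $\mu_1'$ is orthogonal to every $b$ with $(R-1)b\in\mathfrak m'$. Hence $\mu_1'\in(R^{-1}-1)\mathfrak m'=(R-1)\mathfrak m'$, and by subtracting a vector (12) we can set $\mu_1'=0$.

Then $(b_1,R^{-1}\mu_2)=0$ for all $\mu_2\in\mathfrak m$, so $b_1\in\mathfrak m$. Our vector is now (12) with $\xi=-b_1$ and $\xi'=0$. Thus the kernel consists of the vectors (12), and $\beta$ has constant rank $2\nu$.

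**4.** The symplectic space $V=T_{y_0}Y/\ker\beta$ maps onto both $\mathfrak m/(R-1)\mathfrak m$ and $\mathfrak m'/(R-1)\mathfrak m'$. These spaces have dimension $\nu$, and so do the two kernels. We claim that some Lagrangian subspace of $V$ is complementary to both kernels.

Write one kernel as $V_0\oplus V_1$, where $V_0$ is its radical. Then $V$ is an orthogonal sum $(V_0\oplus V_0^*)\oplus V_1\oplus V_2$ with $\dim V_2=\dim V_1$. The sum of $V_0^*$ and the graph of an antisymplectic isomorphism $V_2\to V_1$ is a Lagrangian complement. By analyticity, such complements are open and dense in the connected Lagrangian Grassmannian. The same holds for the other kernel, which proves the claim.

In Darboux coordinates for $\beta$, this subspace gives a $\nu$-dimensional submanifold $\Sigma\subset Y$ through $y_0$. The form $\beta$ vanishes on $\Sigma$, and the maps $m:\Sigma\to M$ and $m':\Sigma\to M'$ are transversal to the conjugacy classes.

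**5.** Consider the two maps from $D\times\Sigma$ to $Q_M$ and $Q_{M'}$,

$$(g,y)\mapsto[g,m(y)],\qquad (g,y)\mapsto[g\,d(y),m'(y)].$$

By transversality, both are submersions. Their kernels are given by $\delta y=0$, with $g^{-1}\delta g$ in $\mathfrak z(m)$ and in ${\rm Ad}_d\mathfrak z'(m')$ respectively. These spaces coincide by paragraph 2. Near any point $(g,y_0)$, the two maps therefore have the same fibres, and they induce a local diffeomorphism $\psi:Q_M\to Q_{M'}$ preserving $\phi$.

In the description (6), put $\Psi(j,q)=(j,\psi(q))$. This is a diffeomorphism of open sets which preserves $j$. It sends a string $l$ of monodromy $m(y)$ to $l\,d(y)$, so it is symplectic by (9) and $\beta|_\Sigma=0$. The possible points $m_0$ are dense in $O$, and $g$ is arbitrary. The criterion is proved.

Note that the rule $l\mapsto l\,d(y)$ applies to every string of monodromy $m(y)$ and respects (5) at all times. Only the one-to-one property is local.

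### 3.2 Semisimple doubles

**1.** Let $D$ be semisimple. Call $m\in D$ *regular* if ${\rm Ad}_m$ is semisimple and its fixed subalgebra $\mathfrak h_m$ is a Cartan subalgebra of $\mathfrak d$. The other elements are the zeros of an analytic function.

We show first that every Cartan subalgebra $\mathfrak c$ of $\mathfrak m$ is a Lagrangian subspace of a Cartan subalgebra of $\mathfrak d$, namely its centralizer. This also follows from the classification of Lagrangian subalgebras [10].

Complexify, and let $\mathfrak d^0$ be the generalized zero weight space of $\mathfrak c$ in $\mathfrak d$. It is orthogonal to the other weight spaces. Since $\mathfrak m$ is the sum of its own weight spaces, $\mathfrak c=\mathfrak m\cap\mathfrak d^0$ is Lagrangian in $\mathfrak d^0$.

The algebra $\mathfrak d^0$ is the centralizer of the semisimple part of a generic element of $\mathfrak c$. It is therefore the orthogonal sum of its centre and a semisimple algebra $\mathfrak s$. The projection of $\mathfrak c$ to $\mathfrak s$ consists of nilpotent elements, so it lies in the nilradical of a Borel subalgebra $\mathfrak b\subset\mathfrak s$. Taking complements gives $\mathfrak b\subset\mathfrak c$. Then $\mathfrak b$ consists of nilpotent elements, which forces $\mathfrak s=0$. Thus $\mathfrak d^0$ is a Cartan subalgebra of $\mathfrak d$.

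**2.** It follows that generic elements of $\exp\mathfrak c$ are regular, and hence that the regular elements are open and dense in $M$. For a regular $m\in M$, we have the splitting

$$\mathfrak m=\mathfrak z(m)\oplus({\rm Ad}_m-1)\mathfrak m, \tag{13}$$

and $\mathfrak z(m)$ is Lagrangian in $\mathfrak h_m$. No root vanishes on $\mathfrak z(m)$, since the vector representing that root would lie in the complexification of $\mathfrak z(m)$ and be null. So $\mathfrak z(m)$ is a Cartan subalgebra of $\mathfrak m$.

If a duality exists, apply (10) to a string with regular monodromy. It shows that $\mathfrak m$ and $\mathfrak m'$ have conjugate Cartan subalgebras. Conversely, suppose that they share a Cartan subalgebra $\mathfrak c$. By (13), the conjugates of $\exp\mathfrak c$ fill open sets in both $M$ and $M'$, and the criterion applies.

**Conclusion 1.** *For semisimple $D$, a closed-string duality exists if and only if some Cartan subalgebra of $\mathfrak m$ is conjugate in $D$ to a Cartan subalgebra of $\mathfrak m'$.*

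**3.** The duality can now be made global. Let $K$ be compact, simple and simply connected, of rank $r$, with maximal torus $T$ and Weyl group $W$. Take $D=K^{\mathbf C}=KAN$, with $(x,y)={\rm Im\,Tr}(xy)$ normalized as in [1].

Centralizers of regular elements of $D$ are maximal complex tori [11]. Thus the centralizer $C$ in $M$ of a regular element is Abelian, and it is also the centralizer of each of its own regular elements. We call $C$ a Cartan subgroup of $M$. The group $W_M(C)=N_M(C)/C$ embeds in $W$. Put

$$\hat P(C)=\{\,l\ \mid\ m\in C\text{ regular}\,\}/C,$$

with the form (4). *This space and its form do not refer to $M$.*

By (6) and (13), the natural map $\hat P(C)\to P_M$ is a local diffeomorphism, and it preserves (4) and $j$. Two points have the same image exactly when they differ by the right action of $N_M(C)$. The resulting action of $W_M(C)$ is free.

**Conclusion 2.** *The open dense set of strings with regular monodromy is the disjoint union*

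$$P_M^{\rm reg}=\bigsqcup_C\ \hat P(C)/W_M(C), \tag{14}$$

*over the conjugacy classes of Cartan subgroups of $M$. The identification preserves the symplectic form and the current.*

This is a version of the cross-section construction for group-valued moment maps [12]. For $M=K$ the single term is $\hat P(T)/W$, the phase space used in [5].

For $M=CN$, with $C$ a connected Lagrangian subgroup of $TA$, every regular element is $N$-conjugate to a unique element of $C$. Hence $P_{CN}^{\rm reg}=\hat P(C)$, in analogy with the Grothendieck-Springer resolution [13].

## 4 Examples

### 4.1 $dS/AdS$ duality

**1.** Take $D=K^{\mathbf C}$ and let $\mathcal E$ be multiplication by $i$. Let $G$ be the connected subgroup of a real form $\mathfrak g$. The form $(x,\mathcal Ex)={\rm Re\,Tr}\,x^2$ is non-degenerate on $\mathfrak g$, so (1) defines a WZW model on $K^{\mathbf C}/G$. Up to an overall sign, its metric has the signature of the Killing form of $\mathfrak g$.

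Suppose that two real forms share a Cartan subalgebra. The product of their conjugations fixes its complexification pointwise, and is therefore an inner automorphism. So they are inner forms of each other.

Conversely, by the theory of Vogan diagrams [14], every real form is conjugate to one whose conjugation acts on $\mathfrak t^{\mathbf C}$ as the compact conjugation composed with a diagram automorphism. That automorphism depends only on the inner class. Inner forms therefore have conjugate Cartan subalgebras.

The inner forms of $K$ are those of equal rank, and we may assume that they contain $T$. Since $K$ is simply connected, the regular part of $T$ has $|W|$ components, permuted simply transitively by $W$. Thus $\hat P(T)$ consists of $|W|$ copies of $P_K^{\rm reg}$. Conclusions 1 and 2 now give:

**Conclusion 3.** *The models on $K^{\mathbf C}/G$ and $K^{\mathbf C}/G'$ admit a closed-string duality if and only if $G$ and $G'$ are inner forms of each other. If $G\supset T$, the open subset of $P_G$ with regular monodromy conjugate into $T$ is a disjoint union of $|W|/|W_G(T)|$ copies of $P_K^{\rm reg}$.*

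This holds for every $\mathcal E$. For $G=SU(p,q)$ there are $\binom{p+q}{p}$ copies, and the dual WZW metric has signature $(p^2+q^2-1,\,2pq)$.

**2.** Let us make the case $K=SU(2)$, $G=SU(1,1)$ explicit. The $AdS_3$ and $dS_3$ fields are the Hermitian matrices

$$h=ll^\dagger,\qquad s=l\sigma_3l^\dagger,$$

of determinants $1$ and $-1$. With $\partial_z=\partial_\tau+i\partial_\sigma$, the field equations (5) give

$$\partial_zhh^{-1}=\partial_zss^{-1}=2ij.$$

So preserving $j$ means preserving the Kac-Moody current.

Given a solution $h$, let $\mathsf M(\tau,\sigma)$ be the holonomy of $\partial_zhh^{-1}/2i$ from $\sigma$ to $\sigma+2\pi$. We may choose $m=e^{i\chi\sigma_3}$, and then $\mathsf M=lml^{-1}$. For $m\ne\pm1$, the dual closed string is

$$s=\frac{\mathsf M-\mathsf M^{-1}}{2i\sin\chi}\,h,\qquad 2\cos\chi={\rm Tr}\,\mathsf M. \tag{15}$$

The two signs of $\chi$ give the two copies in Conclusion 3. For $m=\pm1$, the matrix $l\sigma_3l^\dagger$ is periodic for every choice of $l$. Hence *every closed string in $AdS_3$ has a closed de Sitter partner*.

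The passage from $ll^\dagger$ to $l\sigma_3l^\dagger$ with diagonal monodromy was used by Fujimori [15] to transfer surfaces of mean curvature one. What we have added is that it is a canonical transformation of open sets, and that it extends to all simple groups.

The converse fails. The group $SU(1,1)$ has a second, hyperbolic, Cartan subgroup. Its strings form an open set with no counterpart in $AdS_3$.

**3.** This also accounts, classically, for the change of signature noted in [1]. The inverse metric is the restriction of $(.,\mathcal E.)$ to ${\rm Ad}_f\mathfrak m$. In a unitary model this form is positive on all of $\mathfrak d$, but for $\mathcal E^2=-1$ it is split [7]. The duality requires $\mathfrak m$ and $\mathfrak m'$ to agree only on a Cartan subalgebra, so the signs in the root directions are free.

Concretely, the columns $l_1,l_2$ of $l$ are the two Bloch waves of $j$, and

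$$h=l_1l_1^\dagger+l_2l_2^\dagger,\qquad s=l_1l_1^\dagger-l_2l_2^\dagger.$$

Neither the current nor the form (4) sees the relative sign.

### 4.2 The Yang-Baxter model

**1.** The Yang-Baxter σ-model on $K$ has $D=K^{\mathbf C}$, $M=AN$ and [1]

$$\mathcal E_\alpha x=-ix/\alpha,\qquad \mathcal E_\alpha(ix)=-\alpha x,\qquad x\in\mathfrak k,\ \alpha>0.$$

The form $(.,\mathcal E_\alpha.)$ is positive, so all its duals have smooth Riemannian targets. The left Noether current has the components $(\xi,j)$ and $(\xi,\mathcal E_\alpha j)$, with $\xi\in\mathfrak k$. Since $\mathfrak d=\mathfrak k\oplus\mathcal E_\alpha\mathfrak k$, preserving $j$ is the same as preserving this current.

By Conclusion 1, a closed-string dual must have $\mathfrak a\subset\mathfrak m'$ after conjugation. This excludes $M'=K$, the dual found in [1]. Let us find all the solutions.

Under $\mathfrak a$, we have $\mathfrak m'=\mathfrak a\oplus\bigoplus_\gamma\mathfrak m'_\gamma$, where $\mathfrak m'_\gamma$ is a real subspace of the root space $\mathbf CE_\gamma$. The Lagrangian condition gives $\dim\mathfrak m'_\gamma+\dim\mathfrak m'_{-\gamma}=2$. So the complex span of $\mathfrak m'$ contains at least one of $E_{\pm\gamma}$ for each root. It is therefore a parabolic subalgebra $\mathfrak p=\mathfrak l\oplus\mathfrak u$, which we make standard by an element of $W$.

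For roots of $\mathfrak u$, the space $\mathfrak m'_\gamma$ is the whole root space. For roots of $\mathfrak l$ it is a real line. Conjugating by $T$, we can arrange $\mathfrak m'_\gamma=\mathbf RE_\gamma$ for the simple roots of $\mathfrak l$. Isotropy then gives $\mathfrak m'_{-\gamma}=\mathbf RE_{-\gamma}$. These lines and $\mathfrak a$ generate the split real form $\mathfrak l_{\mathbf R}$, so by dimension

$$\mathfrak m'=\mathfrak l_{\mathbf R}\oplus\mathfrak u. \tag{16}$$

Each algebra (16) is Lagrangian, has $\mathfrak a$ as a Cartan subalgebra, and integrates to a closed subgroup. The $2^r$ standard parabolic subalgebras are pairwise non-conjugate, so the same is true of the algebras (16).

We have $P_{AN}^{\rm reg}=\hat P(A)$. The argument of Conclusion 2 shows that $[l]\mapsto[l]$ maps this space to $P_{M'}$ as a covering of its image, with deck group $N_{M'}(A)/A$. For the split form $G_s$, the centralizer of $A$ is $A\times\{t\in T\mid t^2=1\}$, and all of $W$ is realized.

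**Conclusion 4.** *Up to conjugation, exactly $2^r$ Lagrangian subgroups of $K^{\mathbf C}$, including $AN$ itself, are closed-string dual to the Yang-Baxter model. They are given by (16). In each case the duality is a finite symplectic covering, defined on the open dense set $P_{AN}^{\rm reg}$. For the target $K^{\mathbf C}/G_s$, its degree is $2^r|W|$.*

**2.** For $K=SU(2)$, the Yang-Baxter model is the anisotropic principal chiral model, and its only other closed-string dual lives on $SL(2,\mathbf C)/SU(1,1)=\mathbf R\times S^2$. To find the background, put

$$f=k\,e^{\rho\sigma_3/2},\qquad k^{-1}dk=\tfrac i2\theta^a\sigma_a,\qquad S^a=(\sigma_1,\sigma_2,i\sigma_3),$$

and $\mathcal E_f={\rm Ad}_f^{-1}\mathcal E_\alpha{\rm Ad}_f$. Then

$$(S^a,\mathcal E_fS^b)={\rm diag}(\Delta,\Delta,2/\alpha),\qquad \Delta=2\alpha\cosh^2\rho+2\alpha^{-1}\sinh^2\rho,$$

$$(S^a,f^{-1}df)=(\theta^1\cosh\rho,\ \theta^2\cosh\rho,\ d\rho),$$

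$$(S^a,\mathcal E_ff^{-1}df)=\alpha^{-1}(\theta^2\sinh\rho,\ -\theta^1\sinh\rho,\ \theta^3).$$

The Polyakov-Wiegmann formula gives $S_W=\frac12\int\theta^3_\tau\,\partial_\sigma\rho$, and $d\theta^3=\theta^1\wedge\theta^2$. Eliminating $\Lambda$ from (1), we obtain, up to an exact term in $B$,

$$ds^2=\frac\alpha2\Big(d\rho^2+\frac{(\theta^1)^2+(\theta^2)^2}{\alpha^2+t^2}\Big),\qquad B=\frac12\Big(\rho-\frac t{\alpha^2+t^2}\Big)\,\theta^1\wedge\theta^2, \tag{17}$$

with $t=\tanh\rho$. The same computation with $S^a=i\sigma_a$ gives the dual of [1], which is (17) with $t=\coth\rho$.

The two backgrounds are thus related by analytic continuation, but their closed strings behave differently. By (14), the regular phase space of the $\tanh$ model is

$$P_K^{\rm reg}\ \sqcup\ P_K^{\rm reg}\ \sqcup\ \hat P(\pm A)/\mathbf Z_2.$$

The anisotropic model covers four times the part of the last term with positive trace of the monodromy. So the two models paired in [1] describe disjoint open sectors of a single third model.

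**3.** There are also dualities between two Yang-Baxter models. Let $\mathfrak c$ be the graph of an antisymmetric map $\mathfrak a\to\mathfrak t$, and $C=\exp\mathfrak c$. Then $D/CN=K$ carries the Yang-Baxter model whose $r$-matrix has the corresponding Cartan twist.

For $w\in W$, right multiplication by a representative of $w^{-1}$ identifies $\hat P(C)$ with $\hat P(wC)$. The models with twists $\mathfrak c$ and $w\mathfrak c$ are therefore isomorphic on open dense subsets of *both* phase spaces. If $w\mathfrak c\neq\mathfrak c$, the two subgroups are not conjugate, because the normalizer of $N$ is $TAN$ and it acts trivially on $TAN/N$.

### 4.3 Other doubles

**1.** Traditional non-Abelian duality has $D=T^*G$ and $M=\mathfrak g^*$, which is a normal subgroup. If $O'$ is non-empty, an open subset of $M'$ lies in $M$, and so $M'=M$. This duality therefore never extends to an open set of closed strings. In particular, this applies to the duals obtained in [1] from $T^*K$ and $T^*AN$.

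**2.** Let $G$ be split and simple, and let $D=G\times G$ with the difference of the Killing forms. The $\lambda$-model and the split Yang-Baxter model are Poisson-Lie dual [16]. They correspond to the diagonal subgroup and to $\{(an_+,a^{-1}n_-)\}$, where $n_\pm$ lie in opposite maximal unipotent subgroups.

The Cartan subalgebras of the second group are conjugate to $\{(x,-x)\mid x\in\mathfrak a\}$. This can be conjugated into the diagonal exactly when some element of $G$ acts on $\mathfrak a$ as $-1$. By Conclusion 1, the two models admit a closed-string duality if and only if $-1\in W$.

**3.** Outside the semisimple case, the criterion does not reduce to Cartan subalgebras. Let $\mathfrak q=\mathbf R^4\oplus\mathbf R^3$ be the quaternionic Heisenberg algebra, whose bracket is given by the three self-dual two-forms $\omega_i$ on $\mathbf R^4$. A non-zero anti-self-dual form $B$ is a closed but not exact two-form on $\mathfrak q$. In the simply connected double with Lie algebra $\mathfrak q\ltimes\mathfrak q^*$, take

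$$\mathfrak m=\mathfrak q,\qquad \mathfrak m'=\{X+B(X,.)\mid X\in\mathfrak q\}.$$

Both are nilpotent, so each is its own Cartan subalgebra. They are not conjugate, since the conjugates of $\mathfrak q$ are the graphs of exact forms.

However, if the $\mathbf R^4$-component of $X$ is non-zero, the three forms $\omega_i(X,.)$ span its annihilator, which contains $B(X,.)$. Hence $X+B(X,.)={\rm Ad}_{\exp\xi}X$ for some $\xi\in\mathfrak q^*$. The criterion holds, and a closed-string duality exists.

This mechanism of elementwise conjugacy is familiar from isospectral manifolds [17]. Its finite analogue appears for boundaries of topological phases [18].

## 5 Conclusions and outlook

The momentum constraint of Poisson-Lie T-duality can be lifted on an open set exactly when open sets of elements of the two Lagrangian subgroups are conjugate. The dS/AdS pair passes this test on an open dense part of the $AdS_3$ phase space, with the explicit map (15). The compact Yang-Baxter model passes it with the subgroups (16), and fails it with its two standard duals.

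We have not settled the quantum status of these dualities, the question raised at the end of [1]. Our results suggest that the quantum $AdS_3$ model should be compared with the elliptic sector of the $dS_3$ model, and not with the whole of it. Worldsheets of higher genus also remain to be studied, since their monodromies cannot in general be moved into one Cartan subgroup.
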